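# Iterated sequences for Grassmannians: prime cones and infinite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(k,n)$ for which every iterated birational sequence for $\mathrm{Gr}(k,n)$ gives a prime cone of the tropical Grassmannian. For fixed $k\ge3$, we show that almost every iterated sequence has a Newton–Okounkov body that is not semialgebraic, so its value semigroup is not finitely generated. An explicit example occurs for $\mathrm{Gr}(3,22)$. This disproves the finite generation conjecture for birational sequences, and the conjecture of Bruns and Conca that algebras of maximal minors have finite universal SAGBI bases.

## 1. Introduction

### Setting

Let $1\le k<n$, and let $x_1,\dots,x_n$ be vectors of $k$ indeterminates each. The Plücker algebra $A_n$ of $\mathrm{Gr}(k,n)$ is generated over $\mathbb C$ by the determinants $p_J=\det(x_j)_{j\in J}$, which have degree one. It is also multigraded by the degrees in the vectors $x_i$.

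An *iterated sequence* $S$, as introduced by Bossinger [B1], is given by lists
$$I_m=(i_{m,1},\dots,i_{m,k})\qquad(k<m\le n)$$
of distinct elements of $[m-1]$. Its roots are the $\varepsilon_{i_{m,l}}-\varepsilon_m$. In [B1] the roots with $m=k+1$ may be replaced by any birational sequence for $\mathrm{Gr}(k,k+1)$; this makes no difference (§2.1).

The chart attached to $S$ takes $x_1,\dots,x_k$ to be the standard basis and sets
$$x_m=\sum_{l=1}^k y_{m,l}\,x_{i_{m,l}}. \tag{1}$$
Write $f^S(y)$ for the pullback of $f\in A_n$. For multihomogeneous $f\neq0$, the value $v(f)$ is the lexicographically largest exponent of $f^S$, where
$$y_{n,1}>\dots>y_{n,k}>y_{n-1,1}>\cdots.$$
The *value semigroup* $\Gamma_S$ consists of the pairs $(\deg f,v(f))$. The *Newton–Okounkov body* $\Delta_S$ is the closure of $\{a/r:(r,a)\in\Gamma_S,\ r>0\}$. If $\Gamma_S$ is finitely generated, then $\Delta_S$ is a polytope and $\mathrm{Gr}(k,n)$ degenerates to the toric variety $\operatorname{Proj}\mathbb C[\Gamma_S]$ [An].

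Call $S$ *prime* if $\Gamma_S$ is generated by the values of the Plücker coordinates, that is, if these form a Khovanskii basis.

Let $G(h,n)$ be the algebra generated by the maximal minors of a generic $h\times n$ matrix. A *row-lex order* is a lexicographic monomial order in which the variables are listed row by row, in an arbitrary order within each row.

### Previous results

Bossinger [B1, Theorem 1] proved that the initial ideal of the Plücker ideal defined by $S$ is that of a cone $C_S$ of the tropical Grassmannian. For $k=2$ she proved that $C_S$ is a maximal prime cone giving the same toric degeneration as $S$, and that all maximal cones arise up to symmetry [B1, Theorem 2]. The summarizing theorem in the introduction of the arXiv version asserts for every $k$ that $S$ induces the toric degeneration of a maximal cone.

Torres Henestroza [T] proved that for $k=3$ the Plücker relations have binomial initial forms. He verified by computer that every iterated sequence for $\mathrm{Gr}(3,6)$ gives a toric initial ideal.

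Two conjectures predict finite generation much more generally.

* Fang, Fourier and Littelmann [FFL] attach a monoid to every birational sequence and monomial order. It is conjectured to be finitely generated [FFGW, Conjecture 1].
* The maximal minors are a SAGBI basis of $G(h,n)$ for several families of orders [MS, HO], but not for all orders, even when $(h,n)=(3,6)$ [SS]. Bruns and Conca [BC, §3] conjecture that $G(h,n)$ has a finite universal SAGBI basis.

### New results

**Theorem A.** For every iterated sequence, $C_S$ is a maximal cone, and its initial ideal is prime if and only if $S$ is prime. In that case $S$ and $C_S$ give the same toric special fibre. Moreover, the following are equivalent.

1. Every iterated sequence for $\mathrm{Gr}(k,n)$ is prime.
2. The maximal minors are a SAGBI basis of $G(n-k,n)$ for every row-lex order.
3. $k\le2$, or $n-k\le2$, or $(k,n)\in\{(3,6),(4,7),(5,8)\}$.

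**Theorem B.** Fix $k\ge3$.

1. For every $n\ge k+19$ there is an iterated sequence for $\mathrm{Gr}(k,n)$ such that $\Delta_S$ is not semialgebraic. In particular, $\Gamma_S$ is not finitely generated.
2. There is $c_k>0$ such that, for large $n$, this holds for all but a fraction $e^{-c_kn}$ of the iterated sequences for $\mathrm{Gr}(k,n)$.

For $\mathrm{Gr}(3,22)$ one can take
$$I_m=(1,2,3)\quad(4\le m\le13),\qquad I_{13+j}=(1,\,3+j,\,2)\quad(1\le j\le9). \tag{2}$$

Theorem A extends the correspondence between $S$ and $C_S$ from $k=2$ to its exact range of validity. Theorem B shows that the assertion for all $k$ mentioned above is false, and cannot be repaired by adding finitely many generators.

**Corollary C.** Both conjectures are false. More precisely:

1. For $h\ge19$ and $n\ge h+3$, the algebra $G(h,n)$ has no finite SAGBI basis for some lexicographic order.
2. There are a birational sequence for $SL_{22}$ and a monomial order whose monoid is not finitely generated. For $SL_{41}$ this happens for a PBW sequence, that is, an ordering of the positive roots.

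Theorem B follows from Theorem 6, which realizes effective monoids of blow-ups of projective space as linear images of $\Gamma_S$. Using such blow-ups to disprove finite generation is an idea of Nagata. Non-polyhedral Newton–Okounkov bodies for other kinds of valuations appear in [LM, KLM]. No proof below uses a computer. We do not determine the smallest $n$ for which finite generation fails.

## 2. The valuation

### 2.1 Basic properties

Let $f$ be multihomogeneous of degree $r$. For every monomial $y^a$ of $f^S$, the multidegree of $f$ equals
$$r(\varepsilon_1+\dots+\varepsilon_k)+\sum_{m,l}a_{m,l}(\varepsilon_m-\varepsilon_{i_{m,l}}). \tag{3}$$
The order in [B1] first compares the heights $\sum a_{m,l}(m-i_{m,l})$ and then selects the lexicographically largest exponent. By (3) the height is constant on the monomials of $f^S$, so our $v$ agrees with that of [B1]. Also by (3), different multigraded components of degree $r$ share no monomials. It therefore suffices to consider multihomogeneous elements. A subspace of dimension $d$ in one degree takes exactly $d$ values.

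By Cramer's rule, the generic vectors satisfy (1) with $y_{m,l}$ replaced by
$$\eta_{m,l}=\pm\,p_{(I_m\setminus i_{m,l})\cup m}\big/p_{I_m}.$$
Hence
$$f=p_{[k]}^{\,r}\,f^S(\eta),\qquad \eta^S_{m,l}=y_{m,l}. \tag{4}$$

*Step $m$* is the following operation on a nonzero $f\in A_m$: substitute (1) for $x_m$ only, and take the leading term $y_m^{a_m}g$, where $0\ne g\in A_{m-1}$. Applying steps $n,n-1,\dots,k+1$ to the successive coefficients computes $v(f)=(a_n,\dots,a_{k+1})$.

Step $m$ fixes $p_J$ if $m\notin J$. If $m\in J$, it gives
$$\pm\, y_{m,l}\,p_{(J\setminus m)\cup i_{m,l}},\qquad l=\min\{l':i_{m,l'}\notin J\}. \tag{5}$$

Now suppose the roots with $m=k+1$ are replaced by another birational sequence for $\mathrm{Gr}(k,k+1)=\mathbb P^k$. Its chart is equivariant for the diagonal torus, which has a dense orbit, so its $k$ roots are linearly independent. The Plücker coordinates therefore pull back to scalar multiples of monomials. By birationality, the $k$ nonzero exponents form a basis of $\mathbb Z^k$. The multigraded components of $A_{k+1}$ have dimension at most one, so the last step never breaks a tie within a multidegree. Thus $C_S$ is unchanged, and $\Gamma_S$ changes only by a lattice automorphism.

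### 2.2 One step

Fix $m$ and write $I_m=(i_1,\dots,i_k)$. For $0\le l\le k$, let $W_l\subset A_{m-1}$ be spanned by the $p_J$ with $\{i_1,\dots,i_l\}\subset J\subset[m-1]$.

**Lemma 1.** If step $m$ sends an element $f$ of degree $r$ to $y_m^ag$, then
$$g\in W^{r,a}:=W_0^{\,r-|a|}W_1^{a_1}\cdots W_k^{a_k}.$$

*Proof.* Order $[m]$ so that it begins with $m,i_1,\dots,i_k$. Index $p_J$ by $K=[m]\setminus J$, and index the Plücker coordinates of $A_{m-1}$ by complements in $[m-1]$. By (5), step $m$ deletes $\min K$ from $K$. It contributes $y_{m,l}$ if $\min K=i_l$, and no variable if $\min K=m$.

By standard monomial theory, the products indexed by componentwise chains $K_1\le\dots\le K_r$ form a basis of $A_m$ in degree $r$. Deleting the minima gives a standard monomial of $A_{m-1}$. It lies in $W^{r,a}$, where $a$ records the deleted minima. Since the minima are weakly increasing, the original chain is determined by $a$ and the new chain.

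So the leading terms of the standard monomials are linearly independent. The leading term of $f$ is therefore a linear combination of those with exponent $a$. ∎

Call a product of Plücker coordinates, with $a_l$ factors taken from $W_l$ and $r-|a|$ from $W_0$, a *spanning product* of $W^{r,a}$.

**Corollary 2.** Take $m=n$. Suppose every nonzero multihomogeneous element of every $W^{r,a}$ has the same value as a spanning product of $W^{r,a}$. Then $S$ is prime.

*Proof.* Let step $n$ send a multihomogeneous $f$ to $y_n^ag$, and choose a spanning product with value $v(g)$. In each factor taken from $W_l$ with $l\geq1$, replace $i_l$ by $n$. By (5), the new product has value $(a,v(g))=v(f)$. ∎

### 2.3 Iterated sequences are row-lex orders

Let $(z_{m,j})$ be a generic matrix with rows $k<m\le n$ and columns $j\in[n]$. Grassmann duality is an isomorphism $f\mapsto f^*$ from $A_n$ to $G(n-k,n)$. Up to sign, it sends $p_J$ to the minor on the columns $[n]\setminus J$.

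Consider row-lex orders in which row $n$ is largest, then row $n-1$, and so on. Such an order is *adapted* to $S$ if, for each $m$, the $k+1$ largest of $z_{m,1},\dots,z_{m,m}$ are
$$z_{m,m}>z_{m,i_{m,1}}>\dots>z_{m,i_{m,k}}.$$
Every $S$ has an adapted order. Conversely, every row-lex order is adapted to some $S$ after relabelling: for $m=n,\dots,k+1$, give the label $m$ to the unlabelled column with the largest variable in row $m$.

**Lemma 3.** For an adapted order, and multihomogeneous $f$ of degree $r$ and value $a$,
$$\operatorname{in}(f^*)=\prod_m z_{m,m}^{\,r}\ \prod_{m,l}\bigl(z_{m,i_{m,l}}/z_{m,m}\bigr)^{a_{m,l}}.$$
Hence $\Gamma_S$ is isomorphic to the graded monoid of initial monomials of $G(n-k,n)$.

*Proof.* The initial monomial of a minor is found greedily: the rows $n,n-1,\dots$ in turn take their largest unused column.

Compare the minors dual to $p_{I_m}$ and $p_{(I_m\setminus i_{m,l})\cup m}$. In both, each row $m'>m$ takes column $m'$. Row $m$ then takes $m$ in the first minor and $i_{m,l}$ in the second, and the same columns remain. Extending $\operatorname{in}$ multiplicatively to fractions, we get
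$$\operatorname{in}(\eta_{m,l}^*)=z_{m,i_{m,l}}/z_{m,m},\qquad \operatorname{in}(p_{[k]}^*)=\prod_m z_{m,m}.$$

By (4), it remains to check that the substitution $y_{m,l}\mapsto z_{m,i_{m,l}}/z_{m,m}$ strictly preserves the order of the monomials of $f^S$. If two of their exponents $a,a'$ agree in all rows above $m$, then $|a_m|=|a'_m|$ by (3). The exponents of $z_{m,m}$ therefore agree, and the other variables of row $m$ are compared in the same order as the $y_{m,l}$. ∎

This proves the equivalence of conditions 1 and 2 in Theorem A.

### 2.4 The cone $C_S$

Let $\mathcal I\subset\mathbb C[P_J]$ be the Plücker ideal, and let $\mathcal I_S$ be its initial ideal when $P_J$ has weight $v(p_J)$. Let $\varphi$ send $P_J$ to $t$ times the leading term of $p_J^S$. Then $\mathcal T_S=\ker\varphi$ is a toric ideal. The last assertion below is an instance of the criteria in [KM, B2].

**Proposition 4.** We have $\mathcal I_S\subset\mathcal T_S$, with equality after inverting all $P_J$. The cone $C_S$ is maximal. The ideal $\mathcal I_S$ is prime if and only if $\mathcal I_S=\mathcal T_S$, and this holds if and only if $S$ is prime.

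*Proof.* The inclusion holds because the leading terms in a relation cancel.

Let $Y_{m,l}$ be the signed Laurent monomial in the $P_J$ representing $\eta_{m,l}$. Then $\varphi(Y_{m,l})=y_{m,l}$ and $\varphi(P_{[k]})=t$. By (4), the element $P_J-P_{[k]}\,p_J^S(Y)$ lies in the extension of $\mathcal I$ to the Laurent ring. Its initial form is $P_J\mp P_{[k]}Y^{v(p_J)}$. Modulo these binomials, the Laurent ring is generated by $P_{[k]}^{\pm1}$ and the $Y_{m,l}^{\pm1}$. Since $t$ and the $y_{m,l}$ are algebraically independent, the binomials generate the kernel of $\varphi$ in the Laurent ring.

The ideal $\mathcal I_S$ is homogeneous for the weights $(1,v(p_J))$, which span $\mathbb Z^{1+k(n-k)}$. So its Gröbner cone $C_S$ has dimension at least $1+k(n-k)$, the dimension of the tropical Grassmannian.

If $\mathcal I_S$ is prime, it is saturated with respect to the variables, because it contains none of them. Hence it equals $\mathcal T_S$; the converse is clear. Finally, $\mathcal I_S=\mathcal T_S$ if and only if their Hilbert functions agree. This says that for each $r$ the sums of $r$ Plücker values exhaust the values in degree $r$. ∎

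## 3. Proof of Theorem A

It remains to prove that conditions 1 and 3 are equivalent.

If condition 1 fails for $(k,n)$, then it fails for $(k,n+1)$ and for $(k+1,n+1)$. For the first, add any list $I_{n+1}$. For the second, use Lemma 3 and add a column to the matrix. In both cases the old monoid is a face of the new one, and a face of a monoid generated in degree one is generated in degree one.

So it suffices to prove failure for $(3,7)$ and $(6,9)$, and success for $k\le2$, for $n-k\le2$, and for $(5,8)$.

### 3.1 Failure for $\mathrm{Gr}(3,7)$

We produce a degree-two obstruction like the one in [SS]. Take
$$I_4=(1,2,3),\quad I_5=(2,1,3),\quad I_6=(3,1,2),\quad I_7=(4,1,2).$$
The component of multidegree $(0,1,1,1,1,1,1)$ has dimension five. Its Plücker monomials are the ten products $p_Jp_{J'}$ with $J\sqcup J'=\{2,\dots,7\}$. Apply steps $7,6,5$ using (5).

If $J$ meets each of the pairs $\{2,5\},\{3,6\},\{4,7\}$ once, the result is $\pm y_{5,1}y_{6,1}y_{7,1}\,p_{234}^2$. Otherwise exactly one pair $\{\beta,\beta+3\}$ is split between $J$ and $J'$. Writing $\{\alpha,\beta,\gamma\}=\{2,3,4\}$, the result is
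$$\pm\, y_{\alpha+3,2}\,y_{\gamma+3,2}\,y_{\beta+3,1}\,p_{1\alpha\beta}\,p_{1\gamma\beta},$$
which up to sign depends only on $\beta$. The ten products thus take at most four of the five values, so $S$ is not prime.

### 3.2 Failure for $\mathrm{Gr}(6,9)$

We use Lemma 3. Take a $3\times9$ matrix with columns $0,\dots,8$ and rows $\theta>\xi>\zeta$, where
$$\theta_0>\theta_2>\theta_5>\theta_8>\theta_3>\theta_6>\theta_1>\theta_4>\theta_7,\qquad \xi_0>\dots>\xi_8.$$
Write $[ijl]$ for the minors, and put $q_{jl}=\xi_j\zeta_l-\xi_l\zeta_j$. The initial monomials of the minors are the $\theta_i\xi_j\zeta_l$ with $j<l$ and $\theta_i>\theta_j,\theta_l$. Consider
$$F=[614][846][867][023][035][058]-[647][813][834][025][056][068].$$

Put $M_1=q_{14}q_{23}q_{35}$ and $M_2=q_{25}q_{13}q_{34}$, and let a prime denote adding $3$ to all indices. Both products in $F$ have leading $\theta$-monomial $\theta_0^3\theta_8^2\theta_6$. Its coefficient in $F$ is
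$$M_1M_2'-M_2M_1'=(M_1-M_2)M_1'-M_1(M_1'-M_2').$$
The Plücker relations give
$$M_1-M_2=q_{13}q_{23}q_{45}-q_{12}q_{34}q_{35}.$$
So the two terms on the right of the previous display have leading $\xi$-monomials $\xi_1\xi_2\xi_4^2\xi_5\xi_6$ and $\xi_1\xi_2\xi_3\xi_4\xi_5\xi_7$. The second is larger, and
$$\operatorname{in}(F)=\theta_0^3\theta_8^2\theta_6\cdot\xi_1\xi_2\xi_3\xi_4\xi_5\xi_7\cdot\zeta_3\zeta_4\zeta_5\zeta_6^2\zeta_8.$$

Suppose this is a product of initial monomials of minors. The factor containing $\theta_6$ must be $\theta_6\xi_1\zeta_4$. Then $\zeta_3$ is paired with $\xi_2$, and $\xi_7$ is paired with $\zeta_8$. Thus $\xi_2,\xi_5,\zeta_5,\zeta_8$ lie in four different factors. None of these can contain $\theta_8$ or $\theta_6$, but $\theta_0$ occurs only three times. This is a contradiction.

### 3.3 The cases $k\le2$ and $n-k\le2$

If $k=1$ or $n-k=1$, all multigraded components have dimension at most one, and the claim is immediate. If $n-k=2$, a row-lex order is diagonal after permuting the columns, and the minors are a SAGBI basis for diagonal orders (see [BC, §3]).

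The case $k=2$ is in [B1], and it also follows from Corollary 2 by induction on $n$. Indeed, a nonzero multigraded component of $W^{r,a}$ is $p_{i_1i_2}^{a_2}$ times a full multigraded component of $A_{n-1}$. Every Plücker monomial of the latter has at least $a_1$ factors containing $i_1$, so it yields a spanning product.

### 3.4 The case $\mathrm{Gr}(5,8)$

Consider $G(2,7)$ with the row-lex order having $\xi_1>\dots>\xi_7$ as its largest variables. For a loopless multigraph $G$ on $[7]$, write each edge as $jl$ with $j<l$, and put $q_G=\prod_{jl\in G}q_{jl}$. Then $\operatorname{in}(q_G)=\prod_{jl\in G}\xi_j\zeta_l$.

**Lemma 5.** Let $P,Q\subset[7]$ be disjoint triples, and let $\alpha,\beta\ge0$. Call $G$ *admissible* if it has at least $\alpha$ edges inside $P$ and at least $\beta$ edges inside $Q$. Then every nonzero linear combination of admissible $q_G$ has the same initial monomial as some admissible $q_G$.

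*Proof.* For $j<j'<l<l'$, a *switch* exchanges the pairs of edges $\{jl,j'l'\}$ and $\{jl',j'l\}$. It preserves the initial monomial, and
$$q_{jl}q_{j'l'}-q_{jl'}q_{j'l}=q_{jj'}q_{ll'}$$
has a smaller initial monomial. For the three pairings of four vertices, the numbers of edges inside a given triple are $(0,0,0)$, a permutation of $(1,0,0)$, or $(1,1,1)$. Hence if a switch joins two admissible graphs, the third graph in this identity is admissible too.

We claim that the admissible graphs with a given initial monomial $M=\prod_i\xi_i^{U_i}\zeta_i^{D_i}$ are connected by switches through admissible graphs.

The claim implies the lemma. Write the given element as a combination of admissible $q_G$ so that the largest $\operatorname{in}(q_G)=M$ is as small as possible. By the claim, the terms with initial monomial $M$ can be merged into one, at the cost of smaller admissible terms. The merged coefficient is nonzero by minimality, so the element has initial monomial $M$.

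To prove the claim we use two elementary facts.

**(a)** Any two graphs with the same initial monomial are connected by switches. Indeed, switching nested pairs to crossing pairs decreases $\sum_{jl\in G}(l-j)^2$. The process ends at the graph that matches the sorted left endpoints with the sorted right endpoints.

**(b)** Say that $jl$ *passes over* $c$ if $j<c<l$. In any graph with initial monomial $M$, the number of edges passing over $c$ is
$$\kappa(c)=\sum_{i<c}U_i-\sum_{i\le c}D_i.$$
Conversely, a monomial with $\sum U_i=\sum D_i$ and all $\kappa(c)\ge0$ comes from a graph, by sorted matching. So a multiset $H$ of edges extends to a graph with initial monomial $M$ if and only if $\operatorname{in}(q_H)$ divides $M$ and, for each $c$, at most $\kappa(c)$ edges of $H$ pass over $c$.

A *marking* is such an extendable $H$ consisting of exactly $\alpha$ edges inside $P$ and $\beta$ edges inside $Q$. Let $\mathcal G(H)$ be the set of its extensions. These sets cover the admissible graphs with initial monomial $M$. Each is connected, by (a) applied to the unmarked edges.

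*Changing one marked edge.* Suppose $H_0+e$ and $H_0+e'$ are distinct markings, with $e,e'$ inside $P=\{p_1<p_2<p_3\}$, say. We show that their sets of extensions lie in the same component.

* If $e=p_1p_3$ and $e'=p_1p_2$, any extension of $H_0+e$ has an unmarked edge $jp_2$. Either $j=p_1$, or switching $jp_2$ with $e$ produces $e'$.
* The case $e=p_1p_3$, $e'=p_2p_3$ is symmetric.
* If $e=p_1p_2$ and $e'=p_2p_3$, their initial monomials are coprime and they pass over no common vertex. By (b), $H_0+e+e'$ is extendable, so the two sets meet.

*Connecting the markings.* By (b), a marked edge $p_1p_3$ can be replaced by $p_1p_2$ whenever fewer than $D_{p_2}$ edges $p_1p_2$ are marked. It can be replaced by $p_2p_3$ whenever fewer than $U_{p_2}$ edges $p_2p_3$ are marked. Make such replacements as long as possible.

If $\alpha>D_{p_2}+U_{p_2}$, the resulting part inside $P$ is uniquely determined. Otherwise it consists of $\sigma$ edges $p_1p_2$ and $\alpha-\sigma$ edges $p_2p_3$, for some $\sigma$. Do the same in $Q$, with a parameter $\tau$. In a uniquely determined case, regard the parameter as constant.

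For edge sets of this form, the number of $P$-edges passing over a vertex of $P$ does not depend on $\sigma$, and likewise for $Q$. So each condition in (b) is a linear inequality in $\sigma$ alone or in $\tau$ alone, except for the condition at the single vertex outside $P\cup Q$.

The markings of this form are therefore the integer points of a rectangle that satisfy one further linear inequality. From any of them we can move by unit steps, without violating that inequality, to a fixed corner minimizing its linear form. Each step changes one marked edge. This proves the claim. ∎

Now let $(k,n)=(5,8)$. By Lemma 3, we may identify $A_7$ and its valuation with $G(2,7)$ as above, after relabelling columns. List the columns as $c_1,\dots,c_7$, beginning with the five entries of $I_8$. Then $W_l$ is spanned by the $q_{ij}$ with $i,j\in X_l=\{c_{l+1},\dots,c_7\}$.

Let $e_G(X)$ count the edges of $G$ inside $X$. Since the $X_l$ are nested, the spanning products of $W^{r,a}$ are the $q_G$ with $r$ edges such that
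$$e_G(X_l)\ge a_l+\dots+a_5\qquad(1\le l\le5).$$

Fix a multidegree in which $W^{r,a}$ is nonzero. Then $e_G(X)-e_G([7]\setminus X)$ is independent of $G$. So the condition for $l=1$ is automatic, and the other four are lower bounds for the numbers of edges inside
$$\{c_1,c_2\},\qquad P=\{c_1,c_2,c_3\},\qquad Q=\{c_5,c_6,c_7\},\qquad\{c_6,c_7\}.$$
The first and last bounds only prescribe powers of $q_{c_1c_2}$ and $q_{c_6c_7}$ as common factors. After removing these factors, Lemma 5 applies. By Corollary 2, $S$ is prime. This completes the proof of Theorem A. ∎

## 4. Blow-ups of projective space and value semigroups

Let $\mathrm{Eff}(\ell,s)$ be the monoid of all $(d;\mu_1,\dots,\mu_s)\in\mathbb N^{1+s}$ with the following property: for every $s$-tuple of points of $\mathbb P^\ell$, some nonzero form of degree $d$ has multiplicity at least $\mu_j$ at the $j$-th point, for all $j$.

For fixed $(d;\mu)$, the existence of such a form is a rank condition, given by polynomial equations over $\mathbb Z$ in the coordinates of the points. It can therefore be tested on a dense set of tuples, or on one very general tuple. It then holds for all tuples over every extension field of $\mathbb C$.

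**Definition.** Let $0\le e\le k-3$ and $s\geq 1$. An *$(e,s)$-star* in $S$ consists of an integer $N$, distinct indices $b_1,\dots,b_e,c,u_1,\dots,u_s\in[N]$, and indices $N<m_0<m_1<\dots<m_s\le n$, such that:

* each list $I_{m_j}$, for $0\le j\le s$, has all its entries in $[N]$ and begins with $(b_1,\dots,b_e,c)$;
* for $j\ge1$, the next entry of $I_{m_j}$ is $u_j$, and $u_j\notin I_{m_0}$.

All other lists of $S$ are arbitrary.

**Theorem 6.** If $S$ contains an $(e,s)$-star, there is a linear map $\pi$ with
$$\pi(\Gamma_S)=\mathrm{Eff}(k-1-e,\,s).$$

*Proof.* Put $\ell=k-1-e$ and $I=I_{m_0}=(i_1,\dots,i_k)$. Let $f$ be multihomogeneous of degree $r$ and value $a$. Let $g\in A_N$ be the coefficient remaining after steps $n,\dots,N+1$, and let $\delta$ be its degree in $x_c$. By (3) applied to $g$, the number $\delta$ is a linear function of $(r,a)$. Define
$$\nu=a_{m_0,k},\qquad \mu_j=a_{m_j,e+2},\qquad \pi(r,a)=(\delta-\nu;\ \mu_1,\dots,\mu_s).$$

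**The image is contained in $\mathrm{Eff}(\ell,s)$.** Let $\mathfrak a_j$ be the ideal of the polynomial ring generated by the maximal minors of the matrix $(x_{b_1},\dots,x_{b_e},x_c,x_{u_j})$. By Lemma 1 and Laplace expansion, the coefficient after step $m_j$ lies in $\mathfrak a_j^{\mu_j}$. Also by Lemma 1, the coefficient after step $m_0$ is divisible by $p_I^\nu$.

The generators of these ideals involve only $x_1,\dots,x_N$. Substituting for $x_m$ with $m>N$ and extracting a coefficient are both $\mathbb C[x_1,\dots,x_N]$-linear operations. Hence
$$g\in\mathfrak a_j^{\mu_j}\ \text{ for all }j,\qquad g=p_I^\nu\,G$$
for some polynomial $G$.

Specialize all $x_i$ with $i\ne c$ to general vectors. Then $G$ becomes a nonzero form in $x_c$ of degree $\delta-\nu$. Let $L$ be the span of $x_{b_1},\dots,x_{b_e}$, and put $L_j=L+\mathbb Cx_{u_j}$. The form $g$ vanishes to order at least $\mu_j$ along $L_j$. Since $u_j\notin I$, the linear form $p_I$ does not vanish identically on $L_j$. So $G$ also vanishes to order at least $\mu_j$ along $L_j$.

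Restrict $G$ to a complement of $L$ on which it is not identically zero. We obtain a nonzero form on $\mathbb P(\mathbb C^k/L)=\mathbb P^\ell$ with multiplicity at least $\mu_j$ at the image of $x_{u_j}$. These images are general points, so $\pi(r,a)\in\mathrm{Eff}(\ell,s)$.

**Every $(d;\mu)\in\mathrm{Eff}(\ell,s)$ is attained.** Let $A'$ be generated by the $p_J$ with $J\subset[N]\setminus c$, and let $K$ be its fraction field. Since $N\geq k+1$, we can choose a $k$-subset $B\subset[N]\setminus c$ containing $b_1,\dots,b_e$.

Let $X_i$ be the coordinate vector of $x_i$ in the basis $(x_b)_{b\in B}$. Its nonzero entries are, up to sign, Plücker coordinates divided by $p_B$. For $i\in[N]\setminus c$ they lie in $K$. The entries of $X_c,X_{m_0},\dots,X_{m_s}$ are algebraically independent over $K$, and any polynomial in them over $K$ lies in $A_n$ after multiplication by a nonzero element of $A'$. For $m>N$, the substitution (1) acts on $X_m$ by the same formula.

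Let $\bar X_i$ be $X_i$ with the entries indexed by $b_1,\dots,b_e$ deleted. The $\bar X_{u_j}$ define distinct points of $\mathbb P^\ell(K)$. The ideal $\mathfrak p_j\subset K[\bar X_c]$ of the $j$-th point is generated by the $2\times2$ minors of $(\bar X_c,\bar X_{u_j})$. By assumption there is a nonzero form
$$G\in\bigcap_j\mathfrak p_j^{\mu_j}\qquad\text{of degree }d.$$
The points are distinct, so $\bigcap_j\mathfrak p_j^{\mu_j}$ and $\prod_j\mathfrak p_j^{\mu_j}$ define the same ideal sheaf. They therefore agree in all large degrees.

Put
$$D=\det(X_{i_1},\dots,X_{i_{k-1}},X_{m_0}).$$
Its first $e$ columns are unit vectors and its next column is $X_c$. So $D$ is a linear form in $\bar X_c$ with coefficients in $K[X_{m_0}]$. For large $\nu$ we can therefore write
$$D^\nu G=\sum_\alpha h_\alpha\,M_{\alpha,1}\cdots M_{\alpha,s},$$
where $h_\alpha\in K[\bar X_c,X_{m_0}]$ and $M_{\alpha,j}$ is a product of $\mu_j$ minors of $(\bar X_c,\bar X_{u_j})$. Define $f$ by the same sum, with each minor in $M_{\alpha,j}$ replaced by the corresponding minor of $(\bar X_c,\bar X_{m_j})$.

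Under (1), a minor of $(\bar X_c,\bar X_{m_j})$ becomes a linear form in $y_{m_j,e+2},\dots,y_{m_j,k}$. The coefficient of $y_{m_j,e+2}$ is the corresponding minor of $(\bar X_c,\bar X_{u_j})$. So after substituting for $x_{m_s},\dots,x_{m_1}$, the largest monomial that can occur in $f$ is $\prod_jy_{m_j,e+2}^{\mu_j}$. Its coefficient is $D^\nu G\ne0$.

Step $m_0$ then sends $D$ to $\pm y_{m_0,k}\,p_I/p_B$. The other steps above $N$ do nothing, because their vectors never occur. Choose $0\ne R\in A'$ with $Rf\in A_n$. Then steps $n,\dots,N+1$ send $Rf$ to
$$y_{m_0,k}^{\,\nu}\prod_{j=1}^sy_{m_j,e+2}^{\,\mu_j}\cdot g,\qquad g=\pm R\,(p_I/p_B)^\nu G,$$
and $g$ is homogeneous of degree $\nu+d$ in $x_c$.

Different multihomogeneous components of $Rf$ contribute coefficients of different multidegrees to any given $y$-monomial, so they cannot cancel. Some component therefore has the same leading $y$-monomial, with a component of $g$ as its coefficient. The map $\pi$ sends its value to $(d;\mu)$. ∎

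Let $\overline E(\ell,s)\subset\mathbb R^{1+s}$ be the closed convex cone generated by $\mathrm{Eff}(\ell,s)$ and the negatives of the $s$ unit vectors in the $\mu$-directions. Identify $(d;\mu)$ with the divisor class $dH-\sum\mu_jE_j$. Then $\overline E(\ell,s)$ is the pseudoeffective cone of the blow-up of $\mathbb P^\ell$ at $s$ very general points.

**Lemma 7.** For $\ell\ge2$, the cone $\overline E(\ell,\ell+7)$ is not semialgebraic.

*Proof.* For $\ell=2$ we use three classical facts.

* The blow-up of $\mathbb P^2$ at nine very general points contains infinitely many $(-1)$-curves [N].
* Each of them spans its own extremal ray of the closed cone of curves, which is $\overline E(2,9)$ [KoM, Lemma 1.22]. The canonical class is negative on these rays.
* By the cone theorem, the canonical class is negative on only countably many extremal rays [KoM, Theorem 1.24].

If the cone were semialgebraic, the unit vectors on the extremal rays where the canonical class is negative would form a semialgebraic set, by Tarski–Seidenberg. That set is countably infinite, which is impossible.

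For $\ell>2$, it suffices by induction to show that the slice $\{\mu_0=d\}$ of $\overline E(\ell,s+1)$ is $\overline E(\ell-1,s)$. Here the points are numbered $0,\dots,s$. Taking cones with vertex at point $0$ gives one inclusion.

Conversely, take a form realizing $(d;\mu_0,\dots,\mu_s)$, with exact multiplicity $\mu$ at point $0$. Then $\mu_0\le\mu\le d$. Its tangent cone at point $0$ is a form of degree $\mu$ on $\mathbb P^{\ell-1}$, with multiplicity at least $\mu_j-(d-\mu)$ at the projection of point $j$. To see this, take points $0$ and $j$ as coordinate points. The form then has degree at most $d-\mu_j$ in the coordinate belonging to $j$, and so does its tangent cone.

Thus $(d;\mu_1,\dots,\mu_s)$ differs from a point of $\overline E(\ell-1,s)$ by at most $d-\mu_0$ in each coordinate. Scaling and passing to limits gives the other inclusion. ∎

**Corollary 8.** If $S$ contains an $(e,\,k+6-e)$-star, then $\Delta_S$ is not semialgebraic.

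*Proof.* The closed cone generated by $\Gamma_S$ is the cone over $\{1\}\times\Delta_S$. Apply $\pi$, add the negative orthant in the $\mu$-directions, and take the closure. By Theorem 6 the result is $\overline E(\ell,\ell+7)$, where $\ell=k-1-e$. All these operations preserve semialgebraic sets, so Lemma 7 gives the claim. ∎

## 5. Proofs of Theorem B and Corollary C

**Theorem B(1).** Take $e=k-3$, $N=k+9$ and $m_j=k+10+j$ for $0\le j\le9$. Put
$$I_{m_0}=(1,\dots,k),\qquad I_{m_j}=(1,\dots,k-2,\ k+j,\ k-1)\quad(1\le j\le9).$$
This is a $(k-3,9)$-star with $c=k-2$ and $u_j=k+j$, and it fits whenever $n\ge k+19$. Apply Corollary 8. ∎

**Theorem B(2).** Choose the lists independently and uniformly. Put $s=k+6$ and $N=\lfloor n/2\rfloor$. Take $s+1$ successive blocks of $L=\lfloor n/(2s+2)\rfloor$ indices in $(N,n]$, and reveal their lists in increasing order.

Initially all $c\in[N]$ are *alive*. An index $m$ in the current block *serves* $c$ if:

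* $c$ is alive and has not yet been served in this block;
* $I_m$ begins with $c$;
* the other entries of $I_m$ lie in $[N]$ and avoid all lists that served $c$ earlier.

At the end of each block, only those $c$ served in that block stay alive.

Suppose at least $\gamma n$ elements are alive at the start of a block, where $\gamma>0$ depends only on $k$. While fewer than $\gamma n/2$ of them have been served, the conditional probability that the next index serves some $c$ is at least
$$\frac{\gamma n}{2}\cdot\frac{(N-k(s+2))^{k-1}}{n^k}\ \ge\ \rho:=\frac{\gamma}{2\cdot3^{k-1}}$$
for large $n$. Compare with $L$ independent trials of success probability $\rho$, and apply Hoeffding's inequality. Except with probability at most $e^{-\rho^2L/2}$, at least $\min(\gamma n/2,\rho L/2)$ elements survive the block. This is again at least a constant multiple of $n$.

The number of blocks depends only on $k$. So, except with probability $e^{-c_kn}$, some $c$ survives them all. The indices that served $c$ form a $(0,k+6)$-star, and Corollary 8 applies. ∎

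**Corollary C(1).** Apply Theorem B(1) with $k=n-h$, and then Lemma 3. ∎

**Corollary C(2).** Given an iterated sequence $S$ for $\mathrm{Gr}(k,n)=SL_n/P_k$, append the positive roots of the Levi subgroup of $P_k$ in any order. The result is a birational sequence for $U^-\subset SL_n$. Indeed, the coset in $SL_n/P_k$ of a general element determines the coordinates belonging to $S$, and these determine the remaining ones.

Use the height-weighted order of §2.1. The monoid of [FFL] consists of the pairs $(\lambda,v(f))$ with $\lambda$ dominant and $0\ne f\in V(\lambda)^*$. Elements of $V(r\omega_k)^*$ do not depend on the appended coordinates, so the face $\lambda\in\mathbb N\omega_k$ is $\Gamma_S$. Faces of finitely generated monoids are finitely generated. Hence (2) gives the example for $SL_{22}$.

For the PBW statement, take a row-lex order for which $G(19,22)$ has no finite SAGBI basis. Define $S$ for $\mathrm{Gr}(22,41)$ by letting $I_{41},\dots,I_{23}$ be the permutations of $[22]$ that list the variables of the successive rows in decreasing order. Each root $\varepsilon_i-\varepsilon_m$ with $i\le22<m$ occurs once. The $y_{m,l}$ are the entries of a generic $19\times22$ matrix, ordered by the chosen row-lex order.

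On $\Gamma_S$ we have $|a_m|\le r$ for all $m$. The face where equality always holds comes from polynomials in the $p_J$ with $J\supset\{23,\dots,41\}$. These $p_J$ pull back, up to sign, to the maximal minors of the generic matrix. So this face is the initial monoid of $G(19,22)$, which is not finitely generated. Appending the Levi roots gives an ordering of all positive roots of $SL_{41}$ whose monoid is not finitely generated. ∎
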